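\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\mf}{\mathfrak}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\tr}{tr}

\title{Symmetry Lie Algebras and the Field of a Toric Structure}
\author{Claude}
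\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maraj and Pal showed that an irreducible cone $V$ is not toric in any complex linear coordinates if its symmetry Lie algebra has dimension less than $\dim V$. Kahle and Vill completed this to a decision procedure over $\C$. We determine all fields of characteristic zero over which $V$ is toric. Over $\R$, it is toric exactly when the trace form of the Lie algebra has signature $\dim V$. Over number fields a local--global principle holds. If $V$ has a smooth rational point, then there is a smallest field over which it is toric, and we find toric coordinates over this field in deterministic polynomial time. The criteria extend to the question whether a projective variety, normal or not, is abstractly toric, and they make that question decidable.
\end{abstract}

\section{Introduction}

Many models in algebraic statistics are cut out by binomials after a linear change of variables. Maraj and Pal \cite{MP} gave an obstruction to the existence of such a change. Let $V$ be the affine cone over an irreducible projective variety, with ideal $I$, and let $G_I$ be its group of linear symmetries, with Lie algebra $\g_I$. Their main theorem says that $V$ is not toric if $\dim\g_I<\dim V$. Kahle and Vill \cite{KV} made the test exact over $\C$ by using $\rank\g_I$, the dimension of a maximal torus of $G_I$. Biaggi, Draisma, Gesmundo, Maraj and Mi\v{s}inov\'a \cite{BDGMM} carry it out in randomized polynomial time from a parametrization.

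These results concern complex coordinates. A statistical model consists of real points and usually has rational equations, so one wants real or rational toric coordinates. The algorithm of \cite{KV} diagonalizes a random maximal torus, and its authors point out that finding rational coordinates seems very difficult.

Our first theorem gives the exact criterion over every field of characteristic zero. Throughout, $V$ is defined over such a field $K$, is irreducible over the algebraic closure, and lies in no hyperplane. The last condition is arranged by passing to the span of $V$. We call $V$ \emph{toric over} an extension $L$ of $K$ if a linear change of variables with coefficients in $L$ makes $I$ binomial. For $K=\R$, let $\sig\g_I$ be the number of positive squares minus the number of negative squares of the form $\tr(xy)$ on $\g_I$.

\begin{theorem}\label{thm:main}
One has $\rank\g_I\le\dim V$, and if the inequality is strict then $V$ is toric over no field. Moreover:
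\begin{enumerate}
\item If $\rank\g_I=\dim V$, there is a finite Galois extension $K_V$ of $K$, determined by $\g_I$, such that for every extension $L$ of $K$,
\[
V\text{ is toric over }L\iff K_V\subseteq L\text{ and $V$ has a smooth $L$-point.}
\]
\item If $K=\R$, then $\sig\g_I\le\dim V$, with equality if and only if $V$ is toric over $\R$.
\item If $K$ is a number field and $V$ is toric over every completion of $K$ with at most one exception, then $V$ is toric over $K$.
\end{enumerate}
\end{theorem}

The opening sentence and the case $K=\C$ are the criterion of \cite{KV}, which contains that of \cite{MP}. A variety parametrized over $\Q$ has smooth rational points, so if it is toric at all, then $\Q_V$ is the smallest field over which it is toric. The degree of this field can be as large as $(n-1)!$ in $n$ variables (Proposition~\ref{prop:degree}). Nevertheless, one rational matrix describes both the field and the coordinates.

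\begin{theorem}\label{thm:alg}
There is a deterministic polynomial-time algorithm which takes homogeneous generators of $I\subseteq\Q[x_1,\dots,x_n]$, in dense encoding, and a smooth rational point of $V$. It either reports correctly that $V$ is toric over no field, or returns a rational matrix $h\in\g_I$ with $n$ distinct eigenvalues such that, for every field $L\supseteq\Q$,
\[
V\text{ is toric over }L\iff\text{the eigenvalues of $h$ lie in $L$.}
\]
The ideal $I$ is binomial in every eigenbasis of $h$. In particular, rational toric coordinates are found in polynomial time whenever they exist.
\end{theorem}

If the point is withheld and only $\dim V$ is given, the problem over $\Q$ becomes equivalent to that of splitting central simple algebras (Proposition~\ref{prop:nopoint}).

The algebra $\g_I$ sees only linear torus actions, and a projective variety can be isomorphic to a toric variety although $\dim\g_I<\dim V$ (Example~\ref{ex:quartic}). Our last theorem removes this restriction. Let $X\subseteq\PP^{n-1}$ be the projective variety of $I$. Call $X$ \emph{abstractly toric over} $L$ if a split $L$-torus acts on $X_L$ with a dense orbit.

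\begin{theorem}\label{thm:abstract}
There is a matrix Lie algebra $\widehat\g_I$ such that Theorem~\ref{thm:main} holds with $\widehat\g_I$ in place of $\g_I$, with ``$X$ is abstractly toric'' in place of ``$V$ is toric'', and with smooth points of $X$ in place of those of $V$. For $K=\Q$ this Lie algebra is computable, and it is decidable whether $X$ is abstractly toric over $\C$, over $\R$, or over $\Q$.
\end{theorem}

Katth\"an, Micha\l ek and Miller \cite{KMM} decide the complex question when $X$ is normal. Theorem~\ref{thm:abstract} makes no assumption on the singularities.

\medskip
\textbf{The structure of the paper.} Section~\ref{sec:prelim} fixes notation and reviews the facts and the earlier work that we use. Section~\ref{sec:groups} describes how a simple group of symmetries acts on a toric variety and proves parts (1) and (3) of Theorem~\ref{thm:main}. Section~\ref{sec:algebras} proves part (2) and Theorems~\ref{thm:alg} and~\ref{thm:abstract}. Section~\ref{sec:applications} computes $\Q_V$ for a colored Gaussian graphical model and for the general group-based models of phylogenetics.

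\section{Preliminaries}\label{sec:prelim}

We use the following notation.
\begin{itemize}
\item $K$ is a field of characteristic zero, $\overline K$ is its algebraic closure, and $L$ is an extension of $K$.
\item $I\subseteq R=K[x_1,\dots,x_n]$ is a homogeneous ideal which is prime over $\overline K$ and contains no nonzero linear form.
\item $V$ is the affine cone defined by $I$, and $k=\dim V$.
\item $G_I\subseteq\GL_n$ is the stabilizer of $I$, and $\g_I\subseteq M_n(K)$ is its Lie algebra.
\item $H$ is a connected closed $K$-subgroup of $G_I$, with Lie algebra $\mf h$.
\end{itemize}
For Theorems~\ref{thm:main} and~\ref{thm:alg} we take $H$ to be the identity component $G_I^0$. Other subgroups are needed for Theorem~\ref{thm:abstract}.

A matrix $g$ acts on $R$ as the derivation with $g*x_i=-\sum_jg_{ij}x_j$. It belongs to $\g_I$ exactly when $g*f\in I$ for each generator $f$ of $I$. Thus $\g_I$ is the solution space of a linear system \cite{MP}.

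\medskip
\textbf{Binomials.} A binomial is a polynomial $x^a-\lambda x^b$. The linear part of a homogeneous binomial ideal is spanned by binomials, and eliminating them leaves a binomial ideal. Hence a cone is toric over $L$ if and only if it is so inside its span, and our assumption on linear forms loses nothing.

\medskip
\textbf{Algebraic groups.} We refer to \cite{Borel} for the general theory. A torus in $\GL_n$ is \emph{split} over $L$ if it is diagonalizable over $L$. Every subtorus of a split torus is defined and split over the same field. There is a Levi decomposition $H=M\ltimes N$ over $K$, where $N$ is the unipotent radical and $M$ is connected reductive \cite{Mostow}. Let $Z$ be the connected center of $M$. For the Lie algebras we write
\[
\mf h=\mf m\oplus\mf n,\qquad \mf m=\mf z\oplus\mf s,\qquad \mf s=[\mf m,\mf m].
\]
Every torus of $H$ maps isomorphically to a torus of $H/N\cong M$. The group $M_L$ has a split maximal torus if and only if $Z_L$ is split and $\mf s_L$ has a \emph{split Cartan subalgebra}, that is, one whose roots are defined over $L$.

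The ideal $\mf n$ acts by zero on the composition factors of the $H$-module $K^n$. So the characteristic polynomial of $x\in\mf h$ depends only on $x$ modulo $\mf n$, and $\mf n$ lies in the radical of the trace form $\tr(xy)$. In fact $\mf n$ is the whole radical. Indeed, $\mf z$ and $\mf s$ are orthogonal, the form is nondegenerate on $\mf s$ by Cartan's criterion, and it is positive definite on the cocharacter lattice of $Z$.

\medskip
\textbf{Severi--Brauer varieties.} These are the $K$-varieties that become projective spaces over $\overline K$; see \cite{GS}. Each corresponds to a central simple algebra $D$, and the Lie algebra of its automorphism group is $[D,D]$. It has a $K$-point exactly when $D$ is \emph{split}, meaning isomorphic to a matrix algebra over $K$. Over a number field, $D$ is split as soon as it is split at all places but one, by the Albert--Brauer--Hasse--Noether theorem and the reciprocity law.

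\medskip
\textbf{Relevant literature.}
\begin{itemize}
\item Demazure \cite{Demazure} showed that the simple factors of the automorphism group of a smooth complete toric variety have type $A$. Lemma~\ref{lem:structure} is an embedded version of this fact, with a direct proof.
\item Forms of normal toric varieties are classified by Galois cohomology in \cite{ELST,Duncan}. For smooth projective toric varieties, a criterion of the shape of Theorem~\ref{thm:main}(1) is implicit in Duncan's treatment of forms with a rational point \cite{Duncan}. Here the variety need not be normal, and the field and the coordinates are computed from its equations.
\item The use of Lie algebras to reduce a rational isomorphism problem to a central simple algebra is due to de Graaf, Harrison, P\'ilnikov\'a and Schicho \cite{GHPS}, who treat Severi--Brauer surfaces. Proposition~\ref{prop:nopoint} extends their reduction to all toric cones.
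\item Over $\Q$, deterministic polynomial-time algorithms compute a Levi subalgebra \cite{GIKR} and a Cartan subalgebra \cite{GIR} of a Lie algebra, and decompose a commutative semisimple algebra into fields \cite{FR}. We use these as subroutines.
\end{itemize}

\section{Symmetry Lie Groups}\label{sec:groups}

\textbf{Split tori.} We begin with the form that the criterion of \cite{MP,KV} takes over $L$.

\begin{lemma}\label{lem:torus}
Every torus in $G_I$ has dimension at most $k$. A torus $T$ of dimension $k$ contains the scalars, has a dense orbit in $V$, and has $n$ distinct weights. If such a $T$ is split over $L$, then $I$ is binomial in every eigenbasis of $T$ over $L$, and $V(L)$ is dense in $V$. Conversely, if $V$ is toric over $L$, then $(G_I)_L$ contains a split torus of dimension $k$.
\end{lemma}

\begin{proof}
Diagonalize a torus $T\subseteq G_I$, and let $V^*\subseteq V$ be the set where no coordinate vanishes. It is dense, since $V$ is irreducible and lies in no hyperplane. The action on $V^*$ is free, so $\dim T\le k$.

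Suppose that $\dim T=k$. Then $T$ contains the scalars by maximality. All orbits in $V^*$ are open, so $V^*$ is one orbit $Tp$. A polynomial of a single weight lies in $I$ exactly when it vanishes at $p$. Hence $I$ meets the span of the monomials of each weight in a hyperplane, and any hyperplane of this span is spanned by binomials. Two variables of equal weight would give a linear form in $I$. If $T$ is split over $L$, these hyperplanes are defined over $L$, and the $T$-torsor $V^*$ is isomorphic to $T$ over $L$ by Hilbert's Theorem~90.

Conversely, if $I$ is binomial in some coordinates over $L$, then $V^*$ is a coset of a closed subgroup of the diagonal torus. This subgroup is irreducible of dimension $k$ and preserves $V$.
\end{proof}

Rescaling an $L$-point of $V^*$ to $(1,\dots,1)$ gives generators $x^a-x^b$, so our definition agrees with that of \cite{MP}. We say that $H$ is \emph{full over} $L$ if $H_L$ contains a split torus of dimension $k$. Thus $V$ is toric over $L$ exactly when $G_I^0$ is full over $L$. For the rest of this section we assume that $\rank\mf h=k$.

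\medskip
\textbf{Simple factors.} The next lemma shows that a point of $V$ looks, to each simple factor of $M$, like a single vector of its standard representation.

\begin{lemma}\label{lem:structure}
Let $K$ be algebraically closed and let $\mf a$ be a simple ideal of $\mf s$. There are an identification $\mf a=\mf{sl}(U)$ and a decomposition $K^n=\bigoplus_i\Sym^{d_i}U$, with $d_i\ge0$, such that $V$ lies in the closed cone
\[
Y=\{(c_iu^{d_i})_i \mid c_i\in K,\ 0\ne u\in U\}.
\]
The summands can be chosen stable under any given maximal torus $T$ of $M$.
\end{lemma}

\begin{proof}
Let $A\subseteq M$ be the simple factor with Lie algebra $\mf a$, and let $\ell$ be its rank. Write $T=T_AT'$, where $T_A$ is a maximal torus of $A$ and the torus $T'$ centralizes $A$. Decompose $K^n=\bigoplus W_i$ into irreducible $AT'$-modules. The torus $T'$ acts on each $W_i$ by scalars, so $W_i$ is irreducible under $A$. Let $J\neq\emptyset$ index the summands on which $A$ acts nontrivially.

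A general point of $V$ has a nonzero component in every $W_i$. Let $\Omega$ be the closure of the image of $V\dashrightarrow\prod_{i\in J}\PP(W_i)$. It is irreducible and $A$-stable. Since $T'$ acts trivially on it, $T_A$ has a dense orbit in it. Hence $\dim\Omega\le\ell$.

Take a closed orbit $A/P$ in $\Omega$. The parabolic subgroup $P$ is proper, because $A$ fixes no line in $W_i$ for $i\in J$. So for some simple root $\alpha$, the dimension of $A/P$ is at least the number of positive roots involving $\alpha$. Summing the simple roots along a path in the Dynkin diagram gives a root, and the paths starting at $\alpha$ give $\ell$ distinct roots involving $\alpha$. As $\dim A/P\le\ell$, there are no others. In particular, the highest root is the sum along such a path. This forces type $A_\ell$, with $\alpha$ an end node. It follows that $\Omega=A/P=\PP(U)$, where $\mf a=\mf{sl}(U)$.

For $i\in J$, the projection $\PP(U)\to\PP(W_i)$ shows that $P$ fixes the highest weight line of $W_i$. Therefore $W_i\cong\Sym^{d_i}U$, and the projection is $[u]\mapsto[u^{d_i}]$. Put $d_i=0$ for $i\notin J$. Then a dense subset of $V$ lies in $Y$. Finally, $Y$ is closed, being the projection of a closed subset of $\PP(U)\times K^n$.
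\end{proof}

If $q=(c_iu^{d_i})_i\in Y$ is not killed by $\mf a$, then its annihilator in $\mf a$ is
\[
\mf a_u=\{x\in\mf{sl}(U)\mid xu=0\}.
\]
The subalgebras $\mf a_u$ form a closed subvariety $B_{\mf a}\cong\PP(U)$ of a Grassmannian. It is the set of annihilators of the points of $V$ that $\mf a$ does not kill, and this description is Galois invariant. So over any field of definition of $V$ and $\mf a$, the variety $B_{\mf a}$ is a Severi--Brauer variety. A smooth point of $V$ yields a point of $B_{\mf a}$ even when $\mf a$ kills it.

\begin{lemma}\label{lem:smooth}
In the setting of Lemma~\ref{lem:structure}, let $p$ be a smooth point of $V$ with $\mf ap=0$. Then the tangent space $T_pV$ lies in $Y$ and is not killed by $\mf a$.
\end{lemma}

\begin{proof}
The point $p$ lies in the summands with $d_i=0$, so $V-p\subseteq Y$. Since $Y$ is a closed cone, it contains the tangent cone of $V$ at $p$, which is $T_pV$. Suppose that $A$ acts trivially on $T_pV$. By complete reducibility, it acts trivially on the quotient of $\mathcal O_{V,p}$ by each power of the maximal ideal. Then it acts trivially on $V$ and on the span of $V$, a contradiction.
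\end{proof}

In turn, a point of $B_{\mf a}$ yields a split Cartan subalgebra by linear algebra. Orthogonal complements below refer to the Killing form.

\begin{lemma}\label{lem:cartan}
Let $\mf b\subseteq\mf a$ be Lie algebras over a field $F$ of characteristic zero which become $\mf a_u\subseteq\mf{sl}(U)$ over $\overline F$. Put $r=\dim U$ and $\mf e=\mf b\cap\mf b^\perp$, and choose an $F$-basis of $\mf e$. There is $y\in\mf e^\perp$ whose adjoint action on $\mf e$ is $\operatorname{diag}(1,\dots,r-1)$. The centralizer of any such $y$ is a split Cartan subalgebra of $\mf a$.
\end{lemma}

\begin{proof}
Over $\overline F$, choose a basis $u_0=u,u_1,\dots,u_{r-1}$ of $U$. Then $\mf e$ is spanned by the matrix units $E_{0j}$ with $j\ge1$, and $\mf e^\perp$ consists of the traceless matrices $y=\left(\begin{smallmatrix}\mu&*\\0&y'\end{smallmatrix}\right)$. Viewing $\mf e$ as a space of row vectors, $y$ acts on it by $v\mapsto v(\mu-y')$. So $\mf e^\perp\to\operatorname{End}(\mf e)$ is surjective over $\overline F$, and hence over $F$.

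The chosen $y$ has the distinct eigenvalues $\mu,\mu-1,\dots,\mu-r+1$ on $U$. Its centralizer $\mf t$ is therefore a Cartan subalgebra, and it preserves the line through $u$. Thus $\mf t$ preserves $\mf e$ and each eigenline of $y$ in $\mf e$. These lines are defined over $F$. They are the root spaces of the roots $\varepsilon_0-\varepsilon_j$, which generate the root lattice. Hence all roots are defined over $F$.
\end{proof}

\textbf{The field of a toric structure.}

\begin{definition}
The Galois group of $\overline K/K$ acts on the character lattice of $Z$ and on the set of simple ideals of $\mf s_{\overline K}$. Let $K_H$ be the fixed field of the subgroup that acts trivially on both. For $H=G_I^0$ we write $K_V$.
\end{definition}

The extension $K_H/K$ is finite and Galois, so the condition $K_H\subseteq L$ makes sense for every $L$. It says that $Z_L$ is split and that all the simple ideals are defined over $L$.

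\begin{theorem}\label{thm:field}
The group $H$ is full over $L$ if and only if $K_H\subseteq L$ and $V$ has a smooth $L$-point.
\end{theorem}

\begin{proof}
If $H$ is full over $L$, then $M_L$ has a split maximal torus, and so $K_H\subseteq L$. Smooth $L$-points exist by Lemma~\ref{lem:torus}.

Conversely, assume that $K_H\subseteq L$ and that $p\in V(L)$ is smooth. Let $\mf a$ be a simple ideal of $\mf s_L$; it remains simple over $\overline L$. If $\mf ap\neq0$, put $q=p$. Otherwise, by Lemma~\ref{lem:smooth}, choose an $L$-rational vector $q\in T_pV$ with $\mf aq\ne0$. In both cases $q\in Y$, so the annihilator of $q$ is an $L$-point of $B_{\mf a}$. By Lemma~\ref{lem:cartan}, $\mf a$ has a split Cartan subalgebra. Since $Z_L$ is split as well, $M_L$ has a split maximal torus, and its dimension is $k$.
\end{proof}

\begin{corollary}\label{cor:hasse}
Let $K$ be a number field. If $H$ is full over every completion of $K$ with at most one exception, then $H$ is full over $K$.
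\end{corollary}

\begin{proof}
By Theorem~\ref{thm:field}, almost all primes of $K$ split completely in $K_H$. Chebotarev's theorem gives $K_H=K$. So $Z$ is split and every $B_{\mf a}$ is defined over $K$. Where $H$ is full over a completion, the points of $V$ over it are dense, and so $B_{\mf a}$ has a point over it. Hence $B_{\mf a}$ has a $K$-point. Lemma~\ref{lem:cartan} now gives a split Cartan subalgebra in every $\mf a$.
\end{proof}

With Lemma~\ref{lem:torus}, this proves all of Theorem~\ref{thm:main} except part (2). We also record the optimal bound for the degree.

\begin{proposition}\label{prop:degree}
One has $[K_V:K]\le(n-1)!$. For $K=\Q$ and every $n\ge4$, equality holds for a hypersurface with a smooth rational point.
\end{proposition}

\begin{proof}
Choose a maximal torus of $G_I^0$ defined over $K$. Its splitting field contains $K_V$, by Theorem~\ref{thm:field}. The Galois group $\Delta$ of that field permutes the $n$ weights faithfully and preserves the space $\Lambda\subseteq\Q^n$ of linear relations among them. If $\Lambda=0$, then $V$ is the whole space and $K_V=K$.

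Otherwise $\Lambda$ is a nonzero subspace of the hyperplane of vectors with sum zero, and it contains no $e_i-e_j$. So $n\geq 3$ and $\Delta$ does not contain the alternating group, which acts irreducibly on that hyperplane over $\Q$. Such a subgroup of $S_n$ has index at least $n$, except for the dihedral groups of order $8$ in $S_4$. In the exceptional case $\Lambda$ must be spanned by $e_1-e_2+e_3-e_4$, after renumbering. Then $V$ is a quadric of rank four, $Z$ consists of the scalars, and there are two simple ideals. Hence $[K_V:K]\le2$.

For sharpness, take a number field $F$ of degree $m=n-1\ge3$ whose Galois closure has group $S_m$. Let $V\subseteq F\oplus\Q$ be given by $N_{F/\Q}(x)=y^m$. The point $(1,1)$ is smooth. Over $\overline\Q$ the equation is $f=x_1\cdots x_m-y^m$. The off-diagonal matrix units send $f$ to nonzero multiples of pairwise distinct monomials that do not occur in $f$. Hence $G_I^0$ is diagonal in these coordinates, and its splitting field is the Galois closure of $F$.
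\end{proof}

\section{Symmetry Lie Algebras}\label{sec:algebras}

\textbf{The signature.} The following statement, for $H=G_I^0$, is Theorem~\ref{thm:main}(2). No assumption on the rank is made.

\begin{theorem}\label{thm:sig}
Let $K=\R$. Then $\sig\mf h\le k$, with equality if and only if $H$ is full over $\R$.
\end{theorem}

\begin{proof}
Since $\mf n$ is the radical of the trace form, $\sig\mf h=\sig\mf m$. Let $S$ be a maximal split torus of $M$. A general cocharacter of $S$ decomposes $\mf m$ as $\mf m_-\oplus\mf m_0\oplus\mf m_+$, according to the signs of the weights. The spaces $\mf m_\pm$ are totally isotropic and orthogonal to $\mf m_0$, so their sum has signature zero.

The space $\mf m_0$ is the Lie algebra of the centralizer of $S$ in $M$. This centralizer is the almost direct product of $S$ and an anisotropic reductive group $C$, and $C(\R)$ is compact. Elements of the Lie algebras of $S$ and $C$ are diagonalizable, with real and with purely imaginary eigenvalues respectively. So the trace form is positive definite on the first and negative definite on the second. By Lemma~\ref{lem:torus},
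\[
\sig\mf h=\dim S-\dim C\le\dim S\le k.
\]
If $\sig\mf h=k$, then $\dim S=k$ and $H$ is full. If $H$ is full, then $\dim S=k$, so $S$ is a maximal torus of $M$. It is then its own centralizer, and $\dim C=0$.
\end{proof}

\textbf{Computing toric coordinates.} We now make the proof of Theorem~\ref{thm:field} effective, without constructing the large field $\Q_V$.

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Let $p$ be the given point and let $H=G_I^0$. Compute $\mf h=\g_I$. Compute $T_pV$ as the kernel of the Jacobian matrix at $p$; its dimension is $k$.

\emph{Step 1: the rank.} Compute the radical $\mf n$ of the trace form and a Levi subalgebra $\mf s$ of $\mf h$. Levi subalgebras are conjugate under $N(\Q)$ by Malcev's theorem, so we may choose $M$ with $[\mf m,\mf m]=\mf s$. Compute matrices $z_1,\dots,z_c\in\mf h$ that lift a basis of the center of $\mf h/\mf n$. They are congruent modulo $\mf n$ to a basis of $\mf z$. The rank of $\mf h$ is $c$ plus the dimension of a Cartan subalgebra of $\mf s$. If it is less than $k$, report that $V$ is not toric.

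\emph{Step 2: the simple ideals.} Compute the algebra of linear maps $\mf s\to\mf s$ that commute with the adjoint action, and decompose it into fields $F_j$. This gives $\mf s=\bigoplus_j\mf s_j$, where $\mf s_j$ is an absolutely simple Lie algebra over $F_j$. The simple ideals of $\mf s_j\otimes_\Q\overline\Q$ are the algebras $\mf s_j\otimes_{F_j,\sigma}\overline\Q$, one for each embedding $\sigma$ of $F_j$. The Galois group permutes them transitively, so a rational vector is killed by all of them or by none. Also, $\sigma(F_j)\subseteq\Q_V$ for all $\sigma$.

\emph{Step 3: Cartan subalgebras.} Put $q_j=p$ if $\mf s_jp\ne0$. Otherwise let $q_j$ be a basis vector of $T_pV$ with $\mf s_jq_j\neq0$, which exists by Lemma~\ref{lem:smooth}. Compute
\[
\mf b_j=\{x\in\mf s_j\mid (fx)q_j=0\text{ for all }f\in F_j\}.
\]
The algebra $F_j\otimes\overline\Q$ is spanned by the projections onto the simple ideals. Hence $\mf b_j\otimes_\Q\overline\Q$ is the direct sum of the annihilators of $q_j$ in these ideals. By Lemmas~\ref{lem:structure} and~\ref{lem:smooth}, each annihilator has the form $\mf a_u$. So Lemma~\ref{lem:cartan} applies over $F_j$, and it produces an $F_j$-split Cartan subalgebra $\mf t_j$ of $\mf s_j$.

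The sum $\mf t=\mf z\oplus\bigoplus_j\mf t_j$ is the Lie algebra of a maximal torus $T$ of $M$ defined over $\Q$. This torus splits over $\Q_V$, because $Z$ does and because $\Q_V$ contains every $\sigma(F_j)$.

\emph{Step 4: the matrix.} Let $b_1,\dots,b_k$ consist of the $z_i$ and of $\Q$-bases of the $\mf t_j$. Put $h(t)=\sum_it^{i-1}b_i$. Its eigenvalues are the values of the $n$ distinct weights of $T$ on its component in $\mf t$. So they lie in $\Q_V$ for rational $t$, and they are distinct for all but at most $(k-1)\binom n2$ values of $t$. Return $h=h(t)$ for the first $t\in\{1,\dots,kn^2\}$ for which the characteristic polynomial is squarefree.

\emph{Correctness.} If $V$ is toric over $L$, then $L$ contains $\Q_V$ and hence the eigenvalues of $h$. Conversely, suppose that the eigenvalues lie in $L$. Being semisimple, $h$ lies in the Lie algebra of a maximal torus $T_h$ of $H$ \cite[11.8]{Borel}. This torus has dimension $k$ and commutes with $h$, so it is diagonal in every eigenbasis of $h$. It is therefore split over $L$, and $I$ is binomial in such a basis by Lemma~\ref{lem:torus}.

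\emph{Running time.} Besides the subroutines of \cite{GIKR,GIR,FR}, the algorithm uses only rational linear algebra in spaces of polynomial dimension. This includes Lemma~\ref{lem:cartan}: an $F_j$-basis can be selected from a $\Q$-basis, and the Killing forms over $F_j$ and over $\Q$ give the same orthogonal complement of an $F_j$-subspace. The ideals $\mf s_j$ are treated independently, so each output results from a bounded number of successive polynomial-time computations.
\end{proof}

The new variables are the left eigenvectors of $h$. They too can be listed in polynomial time, by giving one eigenvector over $\Q[t]/(\varphi)$ for each irreducible factor $\varphi$ of the characteristic polynomial.

The next result measures what is lost when no point is given.

\begin{proposition}\label{prop:nopoint}
Given $I\subseteq\Q[x_1,\dots,x_n]$ and $\dim V$, deciding whether $V$ is toric over $\Q$ is equivalent, under polynomial-time Turing reductions, to deciding whether a central simple $\Q$-algebra given by structure constants is split. In the same sense, finding rational toric coordinates is equivalent to finding an isomorphism of a split algebra with $M_r(\Q)$.
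\end{proposition}

\begin{proof}
Steps 1 and 2 use only $\mf h$ and $k$. After them we can test whether $\Q_V=\Q$: this holds exactly when every $F_j$ is $\Q$ and every $z_i$ has rational eigenvalues. If the test fails, $V$ is not toric over $\Q$. If it succeeds, $V$ is toric over $\Q$ exactly when each $\mf a=\mf s_j$ has a split Cartan subalgebra.

The action on $B_{\mf a}$ shows that $\mf a\cong[D_0,D_0]$ for a central simple algebra $D_0$, of dimension $r^2$ say. In $D_0=\Q\oplus\mf a$, the product of $x,y\in\mf a$ is
\[
xy=\frac{\kappa(x,y)}{2r^2}+\frac12[x,y]+\delta(x,y),
\]
where $\kappa$ is the Killing form and $\delta\colon\Sym^2\mf a\to\mf a$ is equivariant. The space of such equivariant maps has dimension one for $r\geq3$ and is zero for $r=2$. Compute a spanning element $\delta_0$. Associativity of the product with $\delta=\lambda\delta_0$ is a system of equations of degree at most two in the single unknown $\lambda$. It has a rational solution, and we choose one.

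The resulting algebra $D$ is a quotient of the enveloping algebra of $\mf a$, has dimension $r^2$, and contains $\mf a$. Finite-dimensional $\mf{sl}_r$-modules are completely reducible, and the nontrivial ones have dimension at least $r$. Hence $D\otimes\overline\Q\cong M_r(\overline\Q)$ and $[D,D]=\mf a$. If $\mf a$ has a split Cartan subalgebra, its irreducible modules are defined over $\Q$, and $D$ is split. Conversely, an isomorphism $D\cong M_r(\Q)$ gives a split Cartan subalgebra $\mf t_j$, and Step 4 then gives rational coordinates.

For the reverse reductions, let $D$ be central simple of dimension $r^2$. Let $V\subseteq D$ be defined by the quadrics $aba=\operatorname{Trd}(ab)\,a$ in $a$, where $b$ runs through a basis and $\operatorname{Trd}$ is the reduced trace. Over a splitting field these span the $2\times2$ minors. So $V$ satisfies our assumptions, has dimension $2r-1$, and is toric over $\Q$ if $D$ is split. Given rational toric coordinates, the coordinate axis belonging to a vertex of the convex hull of the weights lies on $V$. Testing the axes thus yields $a\in D$ of rank one, and $D\to\operatorname{End}_\Q(Da)$ is an isomorphism.
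\end{proof}

Whether $D$ is split can be decided in polynomial time with oracles for factoring integers and polynomials over finite fields \cite{IR}. For the search problem, and for evidence that it is at least as hard as factoring, see \cite{IRS}. Note that the reduction to algebras works for any $H$: from $\mf h$ and $k$ it decides whether $H$ is full over $\Q$.

\medskip
\textbf{Abstract toric structure.} Let $\nu\colon\widetilde X\to X$ be the normalization. Put $\mathcal L=\nu^*\mathcal O(1)$ and $W=H^0(\widetilde X,\mathcal L)$. Let $\widehat X\subseteq\PP(W^*)$ be the image of $\widetilde X$, and let $\widehat V$ be its cone, with ideal $\widehat I$. This cone has dimension $k$ and satisfies our standing assumptions. The sections $x_1,\dots,x_n\in W$ have no common zero, so they define a finite birational morphism $\pi\colon\widehat X\to X$. Each element of $\g_{\widehat I}$ acts on fractions of degree zero, and thus gives a derivation of the function field of $X$.

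\begin{definition}
The Lie algebra $\widehat\g_I$ consists of those $g\in\g_{\widehat I}$ whose derivation maps $\mathcal O_X$ into itself.
\end{definition}

\begin{lemma}\label{lem:abstract}
The algebra $\widehat\g_I$ is the Lie algebra of a connected closed $K$-subgroup $\widehat G$ of $G_{\widehat I}$. The variety $X$ is abstractly toric over $L$ if and only if $\widehat G$ is full over $L$.
\end{lemma}

\begin{proof}
The group $\Aut^0(X)$ is algebraic, and its Lie algebra is the space of derivations of $\mathcal O_X$ \cite{MO}. Let $E\subseteq\Aut^0(X)\times G_{\widehat I}$ be the closed subgroup scheme of pairs $(a,g)$ with $a\circ\pi=\pi\circ g$. It is smooth, since the characteristic is zero. Its Lie algebra consists of the pairs that give the same derivation of the function field. As $\pi$ is surjective, the second projection of $E$ is injective, hence a closed immersion. Let $\widehat G$ be the image of $E^0$; its Lie algebra is $\widehat\g_I$. The kernel of the first projection is the group of scalars.

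A split torus of dimension $k$ in $\widehat G_L$ has a dense orbit in $\widehat V$, and so acts on $X_L$ with a dense orbit. Conversely, let a split torus $T$ act on $X_L$ with a dense orbit. Dividing by the kernel, we may assume that $T\subseteq\Aut^0(X)_L$ and $\dim T=k-1$. Over $\overline L$, the action lifts to $\widetilde X$. Every line bundle on a normal variety with a torus action admits a linearization \cite{KKLV}, so $T$ acts on $W$ compatibly with $\pi$. Thus $T$ lies in the image of $E$. Its preimage in $E_L$ is an extension of $T$ by the scalars, and hence a split torus of dimension $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abstract}]
Apply Lemma~\ref{lem:torus}, Theorems~\ref{thm:field} and~\ref{thm:sig}, and Corollary~\ref{cor:hasse} to $\widehat V$ and $H=\widehat G$, and translate by Lemma~\ref{lem:abstract}. A smooth $L$-point of $X$ gives one of $\widehat V$, since $\pi$ is an isomorphism over the smooth locus. If $\widehat G$ is full over $L$, then $L$-points are dense in $\widehat V$ and hence in $X$. This proves the criteria.

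It remains to compute $\widehat\g_I$. The space $W$ is the degree one part of the integral closure of $R/I$, which is computable. Elimination gives $\widehat I$, and linear algebra gives $\g_{\widehat I}$. Let $\widehat R$ be the coordinate ring of $\widehat V$, a finite module over $R/I$. The derivation of $g$ preserves the coordinate ring of the chart $x_i\neq0$ of $X$ exactly when, for all $j$, the class of
\[
x_i\,(g*x_j)-x_j\,(g*x_i)
\]
in the module $\widehat R/(R/I)$ is killed by a power of $x_i$. After one saturation for each $i$, these are linear conditions on $g$. Finally, compare $k$ with the rank of $\widehat\g_I$ over $\C$ and with its signature over $\R$. Over $\Q$, use the reduction in Proposition~\ref{prop:nopoint} and \cite{IR}.
\end{proof}

\begin{example}\label{ex:quartic}
Let $X\subseteq\PP^3$ be the projection of the rational normal quartic from a general point. Then $X\cong\PP^1$ and $\widehat\g_I\cong\mf{gl}_2$. The algebra $\g_I$ is the stabilizer of the center of projection in $\mf{gl}_2$, and it consists of the scalars. So $\dim\g_I=1<2=\dim V$, although $X$ is abstractly toric.
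\end{example}

\section{Applications to Algebraic Statistics}\label{sec:applications}

The known toric coordinates of some models have nonreal coefficients. We show that these cannot be avoided.

\medskip
\textbf{Colored Gaussian graphical models.}

\begin{example}
Consider the path on three vertices whose two end vertices share a color. By \cite{MP}, its ideal is
\[
I=\langle\sigma_{12}\sigma_{13}-\sigma_{11}\sigma_{23},\ \sigma_{12}^2-\sigma_{13}^2-\sigma_{11}(\sigma_{22}-\sigma_{33})\rangle,
\]
with $\dim V=4$ and $\dim\g_I=11$, and it is toric over $\Q(i)$. Put $a=\sigma_{11}$, $z=\sigma_{12}+i\sigma_{13}$, $w=\sigma_{22}-\sigma_{33}+2i\sigma_{23}$ and $f=\sigma_{33}$. Then $I=\langle z^2-aw,\ \bar z^2-a\bar w\rangle$.

Over $\C$, the Lie algebra is spanned by four diagonal derivations, by $a\partial_z+2z\partial_w$ and its conjugate, and by $v\partial_f$ for $v\in\{a,z,\bar z,w,\bar w\}$. The last seven span $\mf n$, so $M$ is a torus. Its splitting field is $\Q_V=\Q(i)$. Hence the model is toric over $L$ exactly when $-1$ is a square in $L$.

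The signature gives the same answer over $\R$. A real diagonal element with eigenvalues $\alpha$, $\beta+i\gamma$, $\eta$ on $a$, $z$, $f$ has trace square
\[
\alpha^2+2\beta^2+2(2\beta-\alpha)^2+\eta^2-10\gamma^2 ,
\]
so $\sig\g_I=2<4$.
\end{example}

\textbf{Group-based models.} Let $\Gamma$ be a nontrivial finite abelian group of exponent $e$. Fix a tree with $m\ge3$ leaves and no vertex of degree two. In the general group-based model the root distribution is uniform, and each transition matrix is an arbitrary function of the difference of the two states. Let $V$ be the cone of this model, with the rational structure given by the probability coordinates.

Write characters additively, and let $\Phi$ be the group of tuples $\chi=(\chi_1,\dots,\chi_m)$ of characters of $\Gamma$ with sum zero. For an edge $\epsilon$, let $\chi_\epsilon$ be the sum of the $\chi_i$ on one side of $\epsilon$. The Fourier coordinates $q_\chi$, for $\chi\in\Phi$, are coordinates on the span of $V$, and in them the model has the monomial parametrization $q_\chi=\prod_\epsilon\theta_{\epsilon,\chi_\epsilon}$ \cite{SS}. The Fourier transform uses the $e$-th roots of unity.

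\begin{proposition}
The general group-based model is toric over $L$ if and only if $L$ contains a primitive $e$-th root of unity. In particular, it is toric over $\R$ only when $e=2$.
\end{proposition}

\begin{proof}
The Fourier transform proves sufficiency, so we may assume $|\Gamma|\ge3$. Let $T$ be the torus of dimension $k$ that is diagonal in the $q_\chi$. Its Lie algebra consists of the functions on $\Phi$ of the form $\sum_\epsilon f_\epsilon(\chi_\epsilon)$. The Galois group of $\Q(\zeta_e)$ permutes the $q_\chi$ faithfully. So $T$ is defined over $\Q$, with splitting field $\Q(\zeta_e)$. It suffices to prove $\mf s=0$, for then $Z\cong T$ and $\Q_V=\Q(\zeta_e)$.

Work over $\C$, choose $M\supseteq T$, and suppose that $\mf s$ has a simple ideal. Apply Lemma~\ref{lem:structure}, and take a weight basis $u_1,u_2,\dots$ of $U$. The exponent vectors of the $q_\chi$ have entries $0$ and $1$, so no three weights are collinear. Hence all $d_i\le1$. Since $\SL(U)$ is transitive on $U\setminus\{0\}$, the description of $Y$ shows that $\GL(U)$ preserves $V$. In particular, scaling $u_1$ is a one-parameter subgroup of $T$. Let $\Sigma\subseteq\Phi$ index the coordinates that it scales. The indicator function of $\Sigma$ then has the form $\sum_\epsilon f_\epsilon(\chi_\epsilon)$.

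Let $\chi$ and $\chi'$ index the coordinates of $u_1$ and $u_2$ in one copy of $U$, and let $\alpha$ be the difference of their exponent vectors. Then $\psi\in\Sigma$ exactly when subtracting $\alpha$ from the exponent vector of $q_\psi$ gives another exponent vector. This says that $\psi_\epsilon=\chi_\epsilon$ on every edge with $\chi_\epsilon\neq\chi'_\epsilon$. Thus $\Sigma$ is a coset of the subgroup $\Phi_0$ of tuples vanishing on these edges. Every character of $\Phi/\Phi_0$ occurs in the Fourier expansion of the indicator of $\Sigma$, so each must factor through a single edge.

A character of $\Phi$ is a function from the leaves to $\Gamma$, modulo constants. If it factors through one edge, it takes at most two values. However, $\chi$ and $\chi'$ differ on at least two edges at some interior vertex. Choose distinct nonzero $g,g'\in\Gamma$. Assign $g$ to the leaves beyond the first edge, $g'$ to those beyond the second, and $0$ to the remaining leaves. This is a character of $\Phi/\Phi_0$ with three values, a contradiction.
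\end{proof}

\subsection{Discussion}

Both conditions in Theorem~\ref{thm:main}(1) are needed. The models above have smooth rational points and are obstructed by $\Q_V$ alone. The quadric $x_1^2+x_2^2+x_3^2=0$ has $\Q_V=\Q$ and no smooth rational point. It is toric over $\Q_p$ for every odd $p$, so part (3) cannot allow two exceptional places.

Our arguments use characteristic zero and irreducibility. Theorem~\ref{thm:abstract} also relies on a normalization, and we have not proved a polynomial bound for its running time.

\begin{question}
Given generators of $I$ and a smooth rational point, can one decide in polynomial time whether $X$ is abstractly toric?
\end{question}

\end{document}
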